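\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\HH}{\mathbb H}
\newcommand{\cP}{\mathcal P}\newcommand{\cB}{\mathcal B}\newcommand{\bG}{\mathbf G}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{H\"older Regularity of the Monomer-Dimer Zeroes on Transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the matching measure of a vertex-transitive graph, \emph{i.e.}, the distribution of the Lee-Yang zeroes of its monomer-dimer model. On infinite connected graphs this measure is known to have no atoms. We determine the optimal modulus of continuity in this class: the measure is always $1/2$-H\"older, with an explicit constant. On $n$ vertices the zeroes are separated by order $n^{-2}$, which is also optimal. The regularity improves with the geometry. On $\Z^d$, $d\ge2$, we obtain every exponent below $1-1/(1+\sqrt{2d})$, and every edge exponent is at least $-1/(d+1)$. Superpolynomial growth gives every exponent below $1$, and on non-amenable Cayley graphs the measure is log-Lipschitz. Absolute continuity remains open.
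\end{abstract}
\maketitle

\section{Introduction}

A matching of a finite graph $H=(V,\mathcal E)$ is a set of edges no two of which meet. Its edges are the dimers, and the vertices it misses are the monomers. Giving the vertex $v$ a variable $x_v$, we form the matching polynomial
\[
\mu_H(x)=\sum_{\mathfrak m}(-1)^{|\mathfrak m|}\prod_{v\text{ not covered by }\mathfrak m}x_v ,
\]
where the sum runs over matchings. If every $x_v$ equals $ia$, this is $i^{|V|}$ times the monomer-dimer partition function at monomer activity $a$. Sorting the matchings by the partner of a vertex $u$ gives
\begin{equation}\label{eq:rec}
\mu_H=x_u\,\mu_{H-u}-\sum_{v\sim u}\mu_{H-u-v}.
\end{equation}

Heilmann and Lieb~\cite{HL} deduced from~\eqref{eq:rec} that $z\mapsto\mu_H(z,\dots,z)$ has only real zeroes. These are the Lee-Yang zeroes of the model. Godsil~\cite{God} showed that they are eigenvalues of a tree of self-avoiding walks. Ab\'ert, Csikv\'ari, Frenkel and Kun~\cite{ACFK} called their empirical distribution the \emph{matching measure}, and proved that it converges along locally convergent graph sequences. Ab\'ert, Csikv\'ari and Hubai~\cite{ACH} studied the limit for Euclidean lattices, where its logarithmic potential is the free energy. They expected it to be absolutely continuous on $\Z^d$.

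The known regularity results are mostly qualitative. Ku and Chen~\cite{KC} proved that a finite connected vertex-transitive graph has simple zeroes. The absence of atoms was shown for transitive lattices in~\cite{ACH}, and for all infinite connected vertex-transitive graphs by Bencs and M\'esz\'aros~\cite{BM}. These proofs rest on versions of the Gallai-Edmonds decomposition. Quantitative bounds are available near the origin, which corresponds to close packing: see~\cite{ACFK}, and the linear bound of Csikv\'ari~\cite{Csi} for transitive bipartite graphs. To our knowledge, no power-law bound valid on the whole support has appeared, even for $\Z^2$.

A bounded density cannot be expected in general. The endpoint of the support is a Yang-Lee edge singularity~\cite{KF}, near which the density should behave like a power $\sigma$ of the distance to the endpoint. On $\Z$ one has $\sigma=-1/2$, and in two dimensions Cardy~\cite{Car} predicted $\sigma=-1/6$.

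In this work, we show that no infinite connected transitive graph has a worse H\"older exponent than $\Z$, and that the exponent tends to $1$ with the volume growth. We do not prove absolute continuity, so our results stop short of the expectation in~\cite{ACH}.

\subsection{Model}
Throughout, $\Gamma$ is a connected vertex-transitive simple graph of finite degree $D\ge1$. It has $n\le\infty$ vertices and a distinguished vertex $o$. All paths are self-avoiding.

\begin{definition}
The \emph{path tree} $T(\Gamma,o)$ has the finite paths starting at $o$ as its vertices. Two paths are adjacent if one extends the other by a single step. The \emph{matching measure} $\rho$ of $\Gamma$ is the spectral measure of the adjacency operator of $T(\Gamma,o)$ at the one-vertex path $o$.
\end{definition}

The measure $\rho$ is supported in $[-2\sqrt D,2\sqrt D]$. If $n<\infty$, it is the uniform measure on the zeroes of $\mu_\Gamma(z,\dots,z)$. If $\Gamma=\Z^d$, it is the limiting distribution of the zeroes of large boxes~\cite{ACH}. We call $\rho$ \emph{$\alpha$-H\"older} if $\rho(I)\le C|I|^\alpha$ for some $C$ and all intervals $I$.

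\subsection{Main results}

\subsubsection{The optimal bound for transitive graphs}
Our first result needs no geometric assumption. We use the convention $1/\infty=0$.

\begin{thm}[Square root modulus]\label{thm:half}
For every interval $I$,
\[
\rho(I)\le \frac2n+(24D)^{1/4}\,|I|^{1/2}.
\]
If $n<\infty$, any two zeroes of $\mu_\Gamma$, counted with multiplicity, are at distance at least $1/(3\sqrt D\,n^2)$.
\end{thm}

Both exponents are optimal. The matching measure of $\Z$ is the arcsine law, for which $\rho([2-s,2])\sim\sqrt s/\pi$. The zeroes of the $n$-cycle are $2\cos\frac{(2j-1)\pi}{2n}$, and the two largest differ by $(2\pi^2+o(1))n^{-2}$. Theorem~\ref{thm:half} contains the simplicity and atomlessness results quoted above, and its proof does not use them.

\subsubsection{Volume growth and non-amenability}

\begin{thm}[Regularity from geometry]\label{thm:growth}\leavevmode
\begin{enumerate}
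\item[(a)] Suppose that, for some $c>0$ and $d\ge1$, the ball of radius $r$ in $\Gamma$ has at least $cr^d$ vertices for all $r>0$. Then $\rho$ is $\alpha$-H\"older for every $\alpha<1-(2d+1)^{-1/2}$. In particular, if the hypothesis holds for every $d$, then $\rho$ is $\alpha$-H\"older for every $\alpha<1$.
\item[(b)] If $\Gamma$ is a Cayley graph of a non-amenable group, then $\rho(I)\le C|I|\log(e/|I|)$ whenever $0<|I|\le1$.
\end{enumerate}
\end{thm}

\subsubsection{Hypercubic lattices}
On $\Z^d$ we can do better than Theorem~\ref{thm:growth}(a).

\begin{thm}[H\"older exponent on $\Z^d$]\label{thm:Zd}
Let $\Gamma=\Z^d$ with $d\ge2$. Then $\rho$ is $\alpha$-H\"older for every
\[
\alpha<1-\frac1{1+\sqrt{2d}} .
\]
For $d=2$ we have $\rho(I)\le C|I|^{2/3}\log^{1/3}(e/|I|)$ whenever $0<|I|\le1$.
\end{thm}

The exponent improves further at typical points, and at points with a power-law singularity.

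\begin{thm}[Dimension and edge exponents]\label{thm:local}
Let $\Gamma=\Z^d$ with $d\ge2$.
\begin{enumerate}
\item[(a)] Every Borel set of Hausdorff dimension less than $d/(d+1)$ is $\rho$-null.
\item[(b)] If $\rho([E-s,E+s])=s^{1+\sigma+o(1)}$ as $s\downarrow0$ for some $E,\sigma\in\R$, then $\sigma\ge-1/(d+1)$.
\end{enumerate}
\end{thm}

\subsection{Heuristics}
Let $y$ denote $\pi$ times the density of zeroes near a point $E$, smoothed at scale $\eta$. Suppose that $y$ is large, and remove the vertex $o$. The zeroes before and after the removal interlace, so the window of width $\eta$ loses only $O(1)$ zeroes. Each vertex carries mass of order $\eta y$ in this window. Hence only $O(1/(\eta y))$ vertices can lose a fixed fraction of their local density.

On the other hand, transitivity and~\eqref{eq:rec} will force adjacent vertices to respond almost identically to a perturbation when $y$ is large. The vertex $o$ loses all of its density, so a large ball around $o$ should lose most of its density too. Comparing the volume of this ball with $1/(\eta y)$ bounds $y$.

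If $\rho$ were the spectral measure of an operator on $\ell^2(\Gamma)$, one would express this by saying that eigenfunctions vary slowly. Here each vertex has its own path tree. We therefore replace the squared gradient along an edge by a holomorphic function whose imaginary part has a fixed sign.

\subsection{Roadmap}
Section~\ref{sec:technical} collects facts from complex analysis. In Section~\ref{sec:paths} we construct the edge functions and bound their response to the removal of a vertex. Section~\ref{sec:edge} brings in transitivity and proves Theorems~\ref{thm:half} and~\ref{thm:growth}(b). Section~\ref{sec:deplete} carries out the comparison described above. The remaining theorems are proved in Section~\ref{sec:exp}, and Section~\ref{sec:further} lists open questions.

\section{Technical Results and Notation}\label{sec:technical}

Let $\HH$ be the open upper half-plane. For a finite set $V$, we call a function \emph{dissipative} if it is holomorphic on $\HH^V$ and has non-positive imaginary part there. We use two classical facts.

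\begin{lem}[Harnack's inequality]\label{lem:harnack}
Let $p\ge0$ be harmonic on $\HH$. If $0<s\le s'$, then
\[
\frac{s}{s'}\,p(E+is)\le p(E+is')\le\frac{s'}{s}\,p(E+is).
\]
If $|E-E'|\le s$, then $p(E+is)\le3p(E'+is)$.
\end{lem}

\begin{lem}\label{lem:rational}
A dissipative rational function of one variable, with real coefficients and vanishing at infinity, has the form $\sum_\theta r(\theta)/(t-\theta)$ with $\theta\in\R$ and $r(\theta)\ge0$.
\end{lem}

We also need the Schwarz lemma in the following form.

\begin{lem}\label{lem:schwarz}
If $F$ is dissipative on $\HH^V$, then at the point with all coordinates equal to $E+i\eta$,
\[
\sum_{w\in V}|\partial F/\partial x_w|\le-\im F/\eta .
\]
\end{lem}
\begin{proof}
For $|\omega_w|=1$, put $x_w(\zeta)=E+i\eta\frac{1+\omega_w\zeta}{1-\omega_w\zeta}$. The function $\varphi(\zeta)=iF(x(\zeta))$ has non-negative real part on the unit disc. Hence $|\varphi'(0)|\le2\operatorname{Re}\varphi(0)$. Since $x_w'(0)=2i\eta\omega_w$, a suitable choice of the $\omega_w$ gives the claim.
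\end{proof}

\subsection{Notation and Assumptions}
\begin{enumerate}
\item We write $z=E+i\eta\in\HH$. The notation $x\equiv z$ means that all $x_v$ equal $z$.
\item $\cP(u,v)$ is the set of paths from $u$ to $v$. We identify a path with its reversal, and $\cP(u,u)$ consists of the one-vertex path.
\item $\|\cdot\|$ is the $\ell^2$ norm, and $\langle a,b\rangle=\sum a_jb_j$ is bilinear, with no complex conjugation.
\item $C$ denotes a finite constant, which may change from line to line. It may depend on $\Gamma$ and on fixed exponents, but not on $E$ or $\eta$.
\end{enumerate}

\section{Path Vectors and Vertex Removal}\label{sec:paths}

\subsection{Finite graphs}
Let $H$ be a finite graph on the vertex set $V$. For a non-empty set $S\subseteq V$, put
\[
G_S=\mu_{H-S}/\mu_H,\qquad y_u=-\im G_u .
\]
For a path $P$, the symbol $G_P$ refers to its vertex set. Define
\[
\bG^{uv}=(G_P)_{P\in\cP(u,v)},\qquad K(u,v)=\langle\bG^{uv},\bG^{uv}\rangle .
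\]
Thus $K$ is symmetric and $K(u,u)=G_u^2$.

If $F$ is a linear combination of the $G_S$, let $F^{(w)}$ be its limit as $x_w\to i\infty$. This is the same combination computed in $H-w$, with $G_S^{(w)}=0$ when $w\in S$. We write $y^{(w)}_u=-\im G_u^{(w)}$. Since $\partial\mu_H/\partial x_w=\mu_{H-w}$,
\begin{equation}\label{eq:der}
\partial_wF:=\frac{\partial F}{\partial x_w}=G_w\,\bigl(F^{(w)}-F\bigr).
\end{equation}
The next lemma is due to Heilmann and Lieb~\cite{HL} and Godsil~\cite{God}.

\begin{lem}\label{lem:basic}
The polynomial $\mu_H$ has no zeroes in $\HH^V$, and each $G_u$ is dissipative. Moreover,
\begin{equation}\label{eq:vertex}
\sum_{v\sim u}G_{\{u,v\}}=x_uG_u-1,\qquad K(u,w)=-\partial_wG_u=G_w\bigl(G_u-G_u^{(w)}\bigr).
\end{equation}
At $x\equiv z$, the vector $(G_P)$ indexed by the paths from $u$ equals $(z-A)^{-1}\delta_u$, where $A$ is the adjacency operator of $T(H,u)$. In particular,
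\begin{equation}\label{eq:ward}
\sum_w|K(u,w)|\le\sum_P|G_P|^2=y_u/\eta .
\end{equation}
\end{lem}
\begin{proof}
By~\eqref{eq:rec} and induction on $|V|$, we have $\im(\mu_H/\mu_{H-u})\ge\im x_u$. This proves the first sentence. The first identity in~\eqref{eq:vertex} is~\eqref{eq:rec} divided by $\mu_H$.

Let $X$ multiply a path by the variable of its last vertex. Applying~\eqref{eq:rec} at the last vertex of each path shows that $\psi=(G_P)$ solves $(X-A)\psi=\delta_u$. The matrix $X-A$ is symmetric and invertible. Differentiating $G_u=\langle\delta_u,(X-A)^{-1}\delta_u\rangle$ therefore gives $\partial_wG_u=-K(u,w)$. The equality in~\eqref{eq:ward} is the resolvent identity.
\end{proof}

The path vector $\bG^{uv}$ obeys the same Cauchy-Schwarz bound as an off-diagonal resolvent entry.

\begin{lem}\label{lem:cone}
For $u\ne v$ and $x\in\HH^V$, we have $\|\im\bG^{uv}\|^2\le y_uy_v$.
\end{lem}
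\begin{proof}
Write $x=a+ib$ with $a,b$ real, and restrict all functions to the line $t\mapsto a+tb$. They become real rational functions of $t$ which vanish at infinity and have only real poles. By Lemma~\ref{lem:rational}, the functions $G_u$, $G_v$ and $G_u^{(v)}$ have simple poles, with non-negative residues $r_u$, $r_v$ and $r_u'$.

Multiply the identity $\sum_{P\in\cP(u,v)}G_P^2=G_v(G_u-G_u^{(v)})$ by $(t-\theta)^2$, and let $t\to\theta$ along the reals. We find that each $G_P$ has at most a simple pole at $\theta$, and that the vector $\mathbf r(\theta)$ of residues satisfies
\[
\|\mathbf r(\theta)\|^2=r_v(\theta)\bigl(r_u(\theta)-r_u'(\theta)\bigr)\le r_u(\theta)r_v(\theta).
\]
At $t=i$, the triangle and Cauchy-Schwarz inequalities give
\[
\|\im\bG^{uv}\|\le\sum_\theta\frac{\sqrt{r_u(\theta)r_v(\theta)}}{1+\theta^2}\le\sqrt{y_uy_v}.\qedhere
\]
\end{proof}

For $u\ne v$ and a real vector $\xi$ indexed by $\cP(u,v)$ with $\|\xi\|\le1$, define
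\[
h_\xi=G_u+G_v-2\langle\xi,\bG^{uv}\rangle,\qquad k_\xi=-\im h_\xi .
\]
By Lemma~\ref{lem:cone}, everywhere on $\HH^V$,
\begin{equation}\label{eq:grad}
\bigl(\sqrt{y_u}-\sqrt{y_v}\bigr)^2\le k_\xi\le\bigl(\sqrt{y_u}+\sqrt{y_v}\bigr)^2 .
\end{equation}
So $h_\xi$ is dissipative. It is our substitute for the squared gradient.

\begin{lem}\label{lem:response}
Let $h=h_\xi$ and $k=k_\xi$. At $x\equiv z$, we have
\begin{align}
\sum_w|\partial_wh|&\le k/\eta,\label{eq:l1h}\\
\sum_w|K(u,w)-K(v,w)|&\le\sqrt{2k(y_u+y_v)}\,/\eta,\label{eq:l1K}
\end{align}
and for every $w\in V$,
\begin{align}
\Bigl(\sqrt{y_u^{(w)}}-\sqrt{y_v^{(w)}}\Bigr)^2&\le k+|\partial_wh|/|G_w|,\label{eq:removed}\\
|\partial_wh|&\le2\Bigl(\int_\eta^\infty\sqrt{y_w(E+is)\,k(E+is)}\;\frac{ds}s\Bigr)^2 .\label{eq:pointwise}
\end{align}
\end{lem}
\begin{proof}
The bound~\eqref{eq:l1h} is Lemma~\ref{lem:schwarz}. For~\eqref{eq:l1K}, fix $\tau>0$ and put
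\[
F_\pm=\tfrac\tau2h+\tfrac1\tau(G_u+G_v)\pm(G_u-G_v).
\]
By~\eqref{eq:grad}, on all of $\HH^V$,
\[
|y_u-y_v|\le\tfrac\tau2(\sqrt{y_u}-\sqrt{y_v})^2+\tfrac1{2\tau}(\sqrt{y_u}+\sqrt{y_v})^2\le\tfrac\tau2k+\tfrac1\tau(y_u+y_v).
\]
Hence $F_+$ and $F_-$ are dissipative. Apply Lemma~\ref{lem:schwarz} to both, and use $G_u-G_v=(F_+-F_-)/2$. This bounds the left side of~\eqref{eq:l1K} by $(\frac\tau2k+\frac1\tau(y_u+y_v))/\eta$. Optimizing over $\tau$ gives~\eqref{eq:l1K}.

For~\eqref{eq:removed}, let $x_w\to i\infty$ in~\eqref{eq:grad}, and note that $h^{(w)}=h+\partial_wh/G_w$ by~\eqref{eq:der}.

For~\eqref{eq:pointwise}, restrict all functions to the diagonal $x\equiv t$. There
\[
-\partial_wh=G_w(h-h^{(w)})=N/\mu_H^2,
\]
where $N$ is a real polynomial of degree at most $2|V|-2$. At a real $t$ with $\mu_H(t)\ne0$, the function $h$ is real. It has non-positive imaginary part when $x_w$ alone is moved slightly into $\HH$. Hence $\partial_wh\le0$ at $t$, and so $N\ge0$ on $\R$.

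It follows that $N(t)=q(t)\overline{q(\bar t)}$ for a complex polynomial $q$ of degree less than $|V|$. Put $g=q/\mu_H$. On the real line, $|g|^2=G_w(h-h^{(w)})$. Lemma~\ref{lem:rational} applies to $G_w$, $h$ and $h^{(w)}$. As in Lemma~\ref{lem:cone}, the poles of $g$ are therefore simple. Its residues have modulus at most $\sqrt{r_wr_h}$, where $r_w$ and $r_h$ are the residues of $G_w$ and $h$. Thus
\[
|\partial_wh(z)|=|g(z)|\,|g(\bar z)|\le\Bigl(\sum_\theta\frac{\sqrt{r_w(\theta)r_h(\theta)}}{|z-\theta|}\Bigr)^2 .
\]
Finally,
\[
\frac1{\sqrt2\,|z-\theta|}\le\frac1{|E-\theta|+\eta}\le\int_\eta^\infty\frac{s}{(E-\theta)^2+s^2}\,\frac{ds}s .
\]
Inserting this bound and applying Cauchy-Schwarz to the sum over $\theta$ proves~\eqref{eq:pointwise}.
\end{proof}

\subsection{Infinite graphs}
Let $\Gamma$ be infinite, and exhaust it by finite induced subgraphs $H_j$. The adjacency operators of $T(H_j,u)$, extended by zero, are uniformly bounded and converge strongly to that of $T(\Gamma,u)$. Their resolvents then converge strongly. By Lemma~\ref{lem:basic}, at $x\equiv z$ the vectors $(G_P)$ converge in $\ell^2$. The same holds in $\Gamma-w$.

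These limits define $G_u$, $\bG^{uv}$, $K$, $h_\xi$ and $h_\xi^{(w)}$ on $\Gamma$, for any real $\xi\in\ell^2(\cP(u,v))$ with $\|\xi\|\le1$. They are holomorphic in $z$. We define $\partial_w$ by the right side of~\eqref{eq:der}.

Lemma~\ref{lem:cone} and~\eqref{eq:vertex}--\eqref{eq:pointwise} remain valid on $\Gamma$ at $x\equiv z$. To see this, restrict $\xi$ to the paths in $H_j$ and let $j\to\infty$. The sums over $w$ are handled by Fatou's lemma. The integral is handled by dominated convergence, since $y_w(E+is)\le1/s$ and $k(E+is)\le4/s$.

\section{The Edge Inequality and the Square Root Modulus}\label{sec:edge}

We now use transitivity. At $x\equiv z$, all the $G_u$ equal
\[
G(z)=\int\frac{d\rho(\theta)}{z-\theta}.
\]
Write $y=-\im G$. Then
\begin{equation}\label{eq:poisson}
\rho([E-\eta,E+\eta])\le2\eta y,\qquad 0<y\le|G|\le1/\eta .
\end{equation}
It suffices to bound $y$ on the rectangle
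\[
\mathcal R=\{E+i\eta:\ |E|\le2\sqrt D,\ 0<\eta\le1\}.
\]
The next proposition shows that Lemma~\ref{lem:cone} is nearly an equality on every edge when $y$ is large.

\begin{prop}\label{prop:edge}
For an edge $e=uv$, put $\delta_e=y^2-\|\im\bG^{uv}\|^2\ge0$. For every vertex $u$ and every $z\in\HH$,
\[
\sum_{e\ni u}\delta_e\le\Bigl|1-\frac{z^2}{4D}\Bigr| .
\]
The right side is at most $3$ on $\mathcal R$.
\end{prop}
\begin{proof}
By~\eqref{eq:vertex}, we have $K(u,v)=G^2-G_{\{u,v\}}$ for $v\sim u$. Summing over $v$,
\[
\sum_{v\sim u}K(u,v)=DG^2-zG+1=D\Bigl(G-\frac z{2D}\Bigr)^2+1-\frac{z^2}{4D}.
\]
Consider the Lorentzian form $Q(a,W)=a^2-\langle W,W\rangle$ and the vector
\[
Z=\Bigl(\sqrt D\,\bigl(G-\tfrac z{2D}\bigr),\ (\bG^{uv})_{v\sim u}\Bigr)=X+iY,
\]
with $X,Y$ real. The identity above says that $Q(Z)=-(1-z^2/4D)$. Also,
\[
Q(Y)=D\Bigl(y+\frac\eta{2D}\Bigr)^2-\sum_{v\sim u}\|\im\bG^{uv}\|^2>\sum_{e\ni u}\delta_e\ge0 .
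\]
Write $X=tY+X'$, where $t$ is real and $X'$ is $Q$-orthogonal to $Y$. Since $Q$ has only one positive direction, $Q(X')=-b^2$ for some real $b$. With $a^2=Q(Y)$, we get
\[
|Q(Z)|=|(t+i)^2a^2-b^2|=|(t+i)a-b|\,|(t+i)a+b|\ge a^2=Q(Y).\qedhere
\]
\end{proof}

Given $z\in\mathcal R$ and an edge $e=uv$, we set
\[
\xi_e(z)=-\im\bG^{uv}(z)/y(z).
\]
This vector has norm at most $1$. We write $h_e$ and $k_e$ for $h_\xi$ and $k_\xi$ with $\xi$ frozen at this value. At the point $z$, we have $k_e=2\delta_e/y$. Proposition~\ref{prop:edge} gives
\begin{equation}\label{eq:small}
1-\|\xi_e(z)\|^2\le\frac3{y^2},\qquad\sum_{e\ni u}k_e\le\frac6y .
\end{equation}
Combining this with~\eqref{eq:l1K} and Cauchy-Schwarz, we obtain
\[
\sum_{v\sim o}\sum_w|K(o,w)-K(v,w)|\le\frac2\eta\sum_{e\ni o}\sqrt{k_ey}\le\frac{\sqrt{24D}}\eta .
\]
We pass to level sets, as in Namioka's proof of the F{\o}lner criterion~\cite{Nam}. For $t>0$, let $L_t(u)=\{w:|K(u,w)|>t\}$. By~\eqref{eq:ward}, this set has at most $y/(\eta t)$ elements. The last display implies
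\begin{equation}\label{eq:level}
\int_0^\infty\sum_{v\sim o}|L_t(o)\,\triangle\,L_t(v)|\,dt\le\frac{\sqrt{24D}}\eta .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:half}}
Let $z\in\mathcal R$, and suppose that $y/(n\eta)<t<|G|^2$. Then $L_t(u)$ is a finite proper subset of the vertex set, and it contains $u$.

We claim that $L_t(v)\ne L_t(o)$ for some $v\sim o$. Otherwise, by transitivity and connectedness, $L_t(u)$ would not depend on $u$, and it would contain every vertex. The sets $L_t(o)$ and $L_t(v)$ have the same size, so their symmetric difference has at least two elements. By~\eqref{eq:level},
\begin{equation}\label{eq:key}
|G|^2\le\frac y{n\eta}+\frac{\sqrt{6D}}\eta .
\end{equation}
Hence $y\le1/(n\eta)+(6D)^{1/4}\eta^{-1/2}$. If $0<|I|\le2$, then $I\cap[-2\sqrt D,2\sqrt D]$ is contained in some $[E-\eta,E+\eta]$ with $\eta=|I|/2$ and $z\in\mathcal R$. The first claim now follows from~\eqref{eq:poisson}. It is trivial for longer intervals, and follows for single points by taking a limit.

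For the second claim, suppose that two zeroes lie within distance $\eta=1/(3\sqrt Dn^2)$ of each other. At their midpoint $E$, we have $y\ge8/(5n\eta)$. Then~\eqref{eq:key} gives
\[
\frac{24}{25\,n^2\eta^2}\le y^2-\frac y{n\eta}\le\frac{\sqrt{6D}}\eta .
\]
This says that $72/25\le\sqrt6$, which is false.\qed

\subsection{Proof of Theorem~\ref{thm:growth}(b)}
Let $o$ be the identity, and let the edges join $g$ to $gs$ for $s$ in a symmetric generating set $S$. Left multiplications are automorphisms, so $L_t(s)=sL_t(o)$. By F{\o}lner's criterion, there is $\iota>0$ such that $\sum_{s\in S}|L\triangle sL|\ge\iota|L|$ for every finite set $L$.

Differentiating the resolvent gives $G'(z)=-\sum_wK(o,w)$. By~\eqref{eq:level},
\[
|G'(z)|\le\int_0^\infty|L_t(o)|\,dt\le\frac{\sqrt{24D}}{\iota\,\eta}\qquad(z\in\mathcal R).
\]
Integrating from $E+i$ down to $E+i\eta$ yields $y\le1+\iota^{-1}\sqrt{24D}\log(1/\eta)$. Now apply~\eqref{eq:poisson}.\qed

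\section{Depletion Around a Removed Vertex}\label{sec:deplete}

Fix $z=E+i\eta\in\mathcal R$. We write $y(s)=y(E+is)$ and $\hat y(s)=\max\{1,y(s)\}$, and we keep $y=y(\eta)$. Define
\[
\ell=1+\log\frac1\eta,\qquad
B=\sup_{\eta\le s'\le s\le1}\frac{\hat y(s)}{\hat y(s')},\qquad
\Lambda=16\,\ell^2B .
\]
Thus $B\ge1$ is the largest factor by which the smoothed density drops as the scale decreases from $1$ to $\eta$. For an edge $e$, put $b_e=|\partial_oh_e(z)|$.

\begin{lem}\label{lem:b}
Every edge $e$ satisfies $6+b_e\le\Lambda^2$.
\end{lem}
\begin{proof}
Write $\xi_s=\xi_e(E+is)$ and $k_\xi(s)=k_\xi(E+is)$. For any real $\xi$ with $\|\xi\|\le1$,
\begin{equation}\label{eq:angle}
\frac{k_\xi(s)}{y(s)}=2-2\langle\xi,\xi_s\rangle=\|\xi-\xi_s\|^2+(1-\|\xi\|^2)+(1-\|\xi_s\|^2).
\end{equation}
Let $s\le1$ and $s\le s'\le2s$. Apply Lemma~\ref{lem:harnack} to $k_{\xi_s}$ and to $y$, and then use~\eqref{eq:small}. This gives
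\[
\|\xi_s-\xi_{s'}\|^2\le\frac{k_{\xi_s}(s')}{y(s')}\le4\,\frac{k_{\xi_s}(s)}{y(s)}\le\frac{24}{y(s)^2}.
\]
Now let $\eta\le s\le1$, and let $m$ be the minimum of $y(\cdot)$ on $[\eta,s]$. We can pass from $\eta$ to $s$ in at most $2\ell$ such steps, so $\|\xi_\eta-\xi_s\|\le10\ell/m$. By~\eqref{eq:angle} and~\eqref{eq:small},
\[
\frac{k_e(s)}{y(s)}\le\min\Bigl\{4,\frac{100\ell^2+6}{m^2}\Bigr\}\le\Bigl(\frac{11\ell}{\max\{1,m\}}\Bigr)^2 .
\]
Thus $\sqrt{y(s)k_e(s)}\le11\ell B$ for $\eta\le s\le1$. For $s\ge1$, the same quantity is at most $2/s$. The integral in~\eqref{eq:pointwise} is therefore at most $11\ell(\ell-1)B+2\le11\ell^2B$. Hence $6+b_e\le6+242\,\ell^4B^2\le\Lambda^2$.
\end{proof}

Let
\[
\cB=\{w:\ y_w^{(o)}<y/4\}
\]
be the set of vertices which lose most of their density when $o$ is removed.

\begin{lem}\label{lem:deplete}
We have $|\cB|\le2/(\eta y)$. Moreover, every path $\gamma$ from $o$ to a vertex outside $\cB$ satisfies
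\[
\sum_{e\in\gamma}\sqrt{6+b_e}\ge y/2 .
\]
\end{lem}
\begin{proof}
If $w\in\cB$, then~\eqref{eq:vertex} gives $|K(o,w)|=|G|\,|G-G_w^{(o)}|\ge3y^2/4$. The first claim follows from~\eqref{eq:ward}.

Put $f(w)=(y_w^{(o)})^{1/2}$. Then $f(o)=0$, and $f\ge\sqrt y/2$ outside $\cB$. By~\eqref{eq:removed} and~\eqref{eq:small}, $f$ changes by at most $\sqrt{(6+b_e)/y}$ along an edge $e$. Summing along $\gamma$ proves the second claim.
\end{proof}

\begin{prop}\label{prop:main}
Let $z\in\mathcal R$.
\begin{enumerate}
\item[(a)] Under the hypothesis of Theorem~\ref{thm:growth}(a), we have $\eta\,y^{d+1}\le C\Lambda^d$.
\item[(b)] If $\Gamma=\Z^d$ with $d\ge2$, then $\eta\,y^{d+1}\le C\ell\,\Lambda^{d-2}$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) By Lemmas~\ref{lem:b} and~\ref{lem:deplete}, the ball of radius $y/(4\Lambda)$ around $o$ lies in $\cB$. Thus $c\,(y/4\Lambda)^d\le2/(\eta y)$.

(b) We also use a bound on the sum of the $b_e$. The assignment $e\mapsto h_e$ commutes with translations. So~\eqref{eq:l1h} and~\eqref{eq:small} give
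\begin{equation}\label{eq:sumb}
\sum_eb_e\le\sum_{e\ni o}\sum_w|\partial_wh_e|\le\frac6{\eta y}.
\end{equation}
We may assume that $y\ge40$, since otherwise there is nothing to prove. Put $R=\lfloor y/40\rfloor$.

We average over the P\'olya urn path, as in~\cite{LP}. This path starts at $o=0$. From $p\in\Z_{\ge0}^d$ it takes a step in the $a$-th positive direction with probability $(p_a+1)/(|p|_1+d)$. After $j$ steps its position is uniform on the $\binom{j+d-1}{d-1}$ points of $\Z_{\ge0}^d$ with $|p|_1=j$. Let $\gamma$ be this path, stopped at an independent uniform time in $\{R+1,\dots,2R\}$.

The endpoint of $\gamma$ equals any given vertex with probability at most $CR^{-d}$. Suppose that it lies in $\cB$ with probability greater than $1/2$. Then $R^d\le C|\cB|$, so $\eta y^{d+1}\le C$ and we are done.

Suppose otherwise. Put $r=\lfloor y/(8\Lambda)\rfloor$, and write $|e|=j$ if $e$ joins the levels $|p|_1=j-1$ and $|p|_1=j$. We have $\sqrt{6+b_e}\le\sqrt6+\sqrt{b_e}$, as well as $2R\sqrt6\le y/8$ and $r\Lambda\le y/8$. By Lemmas~\ref{lem:b} and~\ref{lem:deplete}, with probability at least $1/2$,
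\[
\sum_{e\in\gamma,\ |e|>r}\sqrt{b_e}\ge y/4 .
\]
Let $\pi_e$ be the probability that $e\in\gamma$. Then $\sum_{|e|=j}\pi_e\le1$, and $\pi_e\le Cj^{1-d}$ when $|e|=j$. Take expectations, and apply Cauchy-Schwarz and~\eqref{eq:sumb}:
\[
\frac{y^2}{64}\le\sum_{|e|>r}\pi_e^2\cdot\sum_eb_e\le\frac C{\eta y}\sum_{j=r+1}^{2R}j^{1-d}\le\frac{C\ell}{\eta y}\,(r+1)^{2-d}.
\]
The last step uses $2R\le1/\eta$. Since $r+1\ge y/(8\Lambda)$, the claim follows.
\end{proof}

\section{H\"older Exponents and Local Dimensions}\label{sec:exp}

It remains to control $B$. A large drop in the density needs a large density at a coarser scale, and it needs room to recover before the scale $\eta$. This lets us feed a known exponent back into Proposition~\ref{prop:main}.

Call $\beta\in(0,1]$ \emph{admissible} if $\eta^\beta\hat y(\eta)$ is bounded on $\mathcal R$. By~\eqref{eq:poisson}, $\beta=1$ is admissible, and $\rho$ is $(1-\beta)$-H\"older for each admissible $\beta$. Let $\beta_*$ be the infimum of the admissible exponents.

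\begin{lem}\label{lem:boot}
Suppose that $\eta y^{d+1}\le C\ell^pB^q$ on $\mathcal R$, where $p,q\ge0$ and $d\ge1$. Then
\[
(d+q+1)\beta_*^2+(d-q)\beta_*\le1 .
\]
\end{lem}
\begin{proof}
Let $\beta$ be admissible. Let $\eta\le s'\le s\le1$, and put $\kappa=\hat y(s)/\hat y(s')$. The vertical bounds of Lemma~\ref{lem:harnack} also hold for $\hat y$. Thus
\[
\hat y(s')\ge\hat y(\eta)\,\eta/s'\qquad\text{and}\qquad\hat y(s')\ge\hat y(s)\,s'/s .
\]
Multiplying these gives the first bound below. The second follows from $\hat y(s')\ge1$:
\[
\kappa^2\le\frac{s\,\hat y(s)}{\eta\,\hat y(\eta)}\le\frac{Cs^{1-\beta}}{\eta\,\hat y(\eta)},\qquad\kappa\le\hat y(s)\le Cs^{-\beta}.
\]
Raise the first bound to the power $\beta$ and the second to the power $1-\beta$, and multiply. The powers of $s$ cancel, and we obtain
\[
B\le C\,(\eta\,\hat y(\eta))^{-\lambda},\qquad\lambda=\frac\beta{1+\beta}.
\]
Wherever $y\ge1$, the hypothesis now gives $y^{d+1+q\lambda}\le C\ell^p\eta^{-1-q\lambda}$. Therefore
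\[
\beta_*\le\frac{1+q\lambda}{d+1+q\lambda}=\frac{1+(q+1)\beta}{d+1+(d+q+1)\beta}.
\]
Let $\beta$ tend to $\beta_*$ through admissible values, and rearrange.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:growth}(a)}
By Proposition~\ref{prop:main}(a), Lemma~\ref{lem:boot} applies with $q=d$. It gives $(2d+1)\beta_*^2\le1$.\qed

\subsection{Proof of Theorem~\ref{thm:Zd}}
By Proposition~\ref{prop:main}(b), Lemma~\ref{lem:boot} applies with $q=d-2$. It gives $(2d-1)\beta_*^2+2\beta_*\le1$, that is, $2d\beta_*^2\le(1-\beta_*)^2$. Hence $\beta_*\le1/(1+\sqrt{2d})$.

For $d=2$, Proposition~\ref{prop:main}(b) reads $\eta y^3\le C\ell$. The stated bound follows from~\eqref{eq:poisson}.\qed

\subsection{Proof of Theorem~\ref{thm:local}}
By Proposition~\ref{prop:main}(b), for each fixed $E$ with $|E|\le2\sqrt D$,
\begin{equation}\label{eq:nodrop}
B=\eta^{-o(1)}\quad\text{implies}\quad y\le\eta^{-1/(d+1)-o(1)}\qquad(\eta\downarrow0).
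\end{equation}

(a) Let $0<s'\le s$ and $M>0$, and put
\[
F=\{E:\ y(E+is)>M\,y(E+is')\}.
\]
Partition $\R$ into intervals of length $s'$. If such an interval $J$ contains a point $E\in F$, then~\eqref{eq:poisson} and Lemma~\ref{lem:harnack} give
\[
\rho(J)\le2s'\,y(E+is')\le\frac{2s'}M\,y(E+is)\le\frac6M\int_Jy(E'+is)\,dE' .
\]
Since $\int_\R y(E'+is)\,dE'=\pi$, we get $\rho(F)\le6\pi/M$.

Apply this with $M=m^4$ to all pairs $s=2^{-a}$, $s'=2^{-b}$ with integers $0\le a\le b\le m$. The total mass excluded at stage $m$ is $O(m^{-2})$. By the Borel-Cantelli lemma and Lemma~\ref{lem:harnack}, $\rho$-almost every $E$ satisfies $B\le C\ell^4$ for all small $\eta$. For such $E$, \eqref{eq:nodrop} and~\eqref{eq:poisson} give
\[
\liminf_{\eta\downarrow0}\frac{\log\rho([E-\eta,E+\eta])}{\log\eta}\ge\frac d{d+1}.
\]
The claim follows from the mass distribution principle.

(b) We may assume that $\sigma<0$. The point $E$ lies in the support of $\rho$, and $\sigma\ge-1/2$ by Theorem~\ref{thm:half}. We have
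\[
\frac{\rho([E-s,E+s])}{2s}\le y(s)\le\frac4s\sum_{j\ge0}4^{-j}\rho([E-2^js,E+2^js]).
\]
The hypothesis therefore gives $y(s)=s^{\sigma+o(1)}$. Thus, for each $\varepsilon>0$, there is $M<\infty$ such that
\[
\frac{\hat y(s)}{\hat y(s')}\le M\Bigl(\frac s{s'}\Bigr)^{\sigma}\eta^{-\varepsilon}\le M\eta^{-\varepsilon}\qquad(\eta\le s'\le s\le1).
\]
So $B=\eta^{-o(1)}$, and~\eqref{eq:nodrop} gives $\sigma\ge-1/(d+1)$.\qed

\section{Further Questions}\label{sec:further}

\subsection{Absolute Continuity}
We have not excluded a singular continuous part, either on $\Z^d$ or on non-amenable Cayley graphs. Proposition~\ref{prop:edge} gives a sufficient condition. The singular part of $\rho$ is carried by the points $E$ with $y(E+i\eta)\to\infty$. At such a point, \eqref{eq:small} forces $\|\xi_e(E+i\eta)\|\to1$ for every edge $e$. It would be enough to rule this out for $\rho$-almost every $E$.

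\subsection{The Optimal Exponent on $\Z^d$}
The difference between the exponents in Theorems~\ref{thm:Zd} and~\ref{thm:local} comes only from the factor $B$. Is $\rho$ in fact $\alpha$-H\"older for every $\alpha<d/(d+1)$? On $\Z^2$, Cardy's prediction suggests that the best exponent is $5/6$, while our method reaches $2/3$.

\end{document}
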